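\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{{\mathbb B}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\Bn}[1]{\|#1\|_{\B}}
\newcommand{\Dn}[1]{\|#1\|_{\B^*}}
\newcommand{\pn}[1]{\|#1\|_{L^p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A telescoping bound for hierarchical solutions]
{A telescoping bound for hierarchical solutions\\ in critical regularity spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
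Tadmor showed that, under a dual a priori estimate, the linear equation
$\cL U=f\in L^p_\#$ is solved by a series $U=\sum\bu_j$ of successive minimizers
taken at dyadic scales. We derive his theorem from a single comparison inequality,
which bounds each $\bu_j$ by the drop it causes in the norm of the residual.
The proof uses no Euler--Lagrange equation, no closure bound and no tuning of the
scales. It applies to all scales tending to infinity, and it gives the sharp bound
$\sum\Bn{\bu_j}\le\beta\pn f$, where $\beta$ is the constant of the dual estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

The model problem is to find, for $f\in L^d(\TT^d)$ with zero mean and $d\ge2$,
a vector field $U$ such that
\begin{equation}\label{eq:div}
\dv U=f,\qquad \|U\|_{L^\infty}\lesssim\|f\|_{L^d}.
\end{equation}
Bourgain and Brezis \cite{BB03} proved that such a field exists and that it cannot
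be chosen linearly in $f$. Tadmor \cite{Tad16} obtained one by a nonlinear
iteration: solve the equation approximately by a penalized minimization, double the
penalty, and repeat with the residual as the new datum. This note gives a short
proof of his general convergence theorem for that iteration.

The setting is the following. All spaces are real, $1<p<\infty$, and
$L^p=L^p(\Omega)$ consists of scalar or vector-valued functions. Let $\cP$ be a
bounded linear operator on $L^p$ and put $L^p_\#:=\operatorname{Ker}\cP$. Let
$\cL:D\to L^p_\#$ be a linear operator with closed graph, defined on a dense
subspace $D$ of a Banach space $\B$. The hypothesis is that for some $\beta>0$,
\begin{equation}\label{eq:H}
\|g-\cP^*g\|_{L^{p'}}\le\beta\Dn{\cL^*g}\qquad\text{for all }g\in L^{p'},
\end{equation}
where $\Dn{\cL^*g}:=\sup\{(g,\cL\bv):\bv\in D,\ \Bn\bv\le1\}\in[0,\infty]$.
Given $f\in L^p_\#$ and scales $\lambda_j>0$, the \emph{hierarchical construction}
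starts from $r_0:=f$ and selects, for $j=1,2,\dots$,
\begin{equation}\label{eq:hie}
\bu_j\in\argmin_{\bv\in D}\Big\{\Bn\bv+\lambda_j\pn{r_{j-1}-\cL\bv}^p\Big\},
\qquad r_j:=r_{j-1}-\cL\bu_j .
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:H}. Let $f\in L^p_\#$ and let $\lambda_j\to\infty$, for instance
$\lambda_j=2^{j-1}\lambda_1$ with any $\lambda_1>0$. For every choice of minimizers
in \eqref{eq:hie}, the series $U=\sum_{j\ge1}\bu_j$ converges in $\B$ to a solution
of $\cL U=f$, and
\begin{equation}\label{eq:bound}
\Bn U\le\sum_{j=1}^\infty\Bn{\bu_j}\le\beta\pn f .
\end{equation}
\end{thm}

For dyadic scales with $\lambda_1>\frac\beta p\pn f^{1-p}$, this is
\cite[Theorem 1.1]{Tad16} with the constant $\gamma=\beta$.

\begin{rem}[The constant]
The proof in \cite{Tad16} gives a constant which depends on $\lambda_1$ and is
unbounded as $\lambda_1\to\infty$. For $p=2$ its best value is $2\beta$. The
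constant in \eqref{eq:bound} does not depend on the scales. It cannot be lowered in
general, as the case $\B=L^p$, $\cL=I$, $\cP=0$, $\beta=1$ shows.
\end{rem}

\begin{rem}[The rate of convergence]
We shall also obtain
\begin{equation}\label{eq:rate}
\sum_{j>k}\Bn{\bu_j}\le\beta\pn{r_k}
\le\beta\Big(\frac{\beta}{p\lambda_k}\Big)^{1/(p-1)},\qquad k\ge1,
\end{equation}
which contains the exponential decay stated in \cite[Remark 1.1]{Tad16}.
\end{rem}

\begin{rem}[On the standing assumptions]
In \cite{Tad16}, $\cL$ is described as a densely defined operator with closed
range. As in the closed range theorem, a closed graph is understood there: it is
what permits the passage to the limit, and it is invoked by name in the proof of
\cite[Theorem 4.1]{Tad16}. We do not need to assume that the range is closed.

The existence of the minimizers is asserted in \cite{Tad16} with the proof omitted.
We prove it in section \ref{sec:app} for reflexive $\B$ and for the critical
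$\dv$ and $\curl$ problems. We also show that it can fail in a general Banach
space, and that our argument then applies to almost-minimizers, which always exist.
\end{rem}

Hierarchical decompositions originate in the work of Tadmor, Nezzar and Vese on
images \cite{TNV04}. The convergence proof in \cite{Tad16} has four stages.
Differentiating the functional controls $\cL^*\varphi(r_j)$, where
$\varphi(r)=|r|^{p-2}r$. A nonlinear ``closure bound'' turns this into a decay rate
for $r_j$. Comparison with $\bv=0$ then bounds $\Bn{\bu_{j+1}}$ by a multiple of
$\lambda_{j+1}\lambda_j^{-p'}$. Finally, this series is summed and balanced against
the first term by the choice of $\lambda_1$. For the divergence equation, Cohen,
DeVore and Tadmor \cite[\S\S4.3--4.4]{CDT24} treat data spaces with a Fr\'echet
differentiable norm, and give a further hierarchical construction for general data.
Without an estimate such as \eqref{eq:H}, the residuals still converge under mild
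conditions \cite{MNR19,KRW23}, but the series may diverge \cite{RR25}.

We replace the four stages by one comparison: $\bu_j$ is tested against competitors
which leave a residual \emph{of the same size as its own}. The two penalty terms
cancel, $p$ and $\lambda_j$ disappear with them, and what remains telescopes.

The ingredients surrounding this choice are known. The competitors come from the
classical separation argument of \cite[Theorem 4.13]{Rud91}, which we give in full;
separation is also used for non-hierarchical solutions in
\cite[Proposition 1]{BB03} and \cite[Remark 4.5]{Tad16}. Testing against an exact
solution, which corresponds to $s=0$ in \eqref{eq:key} below, is a familiar device:
see the proof of \cite[Theorem 2.1]{KRW23}, and compare \cite[\S4.4]{CDT24}.
Bounding the length of a step by the decrease of a potential is the mechanism of
Caristi's theorem \cite{Car76} and of the theory of metric regularity \cite{Iof00}.

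Sections \ref{sec:div} and \ref{sec:curl} record the consequences for $\dv$ and
$\curl$. The whole proof of theorem \ref{thm:main} is in section \ref{sec:proof},
which uses nothing from sections \ref{sec:div}, \ref{sec:curl} and \ref{sec:app}.

\section{Bounded solutions of $\dv U=f\in L^d_\#$}\label{sec:div}

Let $p=d\ge2$, let $\cP g=\overline g$ be the mean value, and let $\cL=\dv$ act in
the sense of distributions on $D=\{\bv\in\B:\dv\bv\in L^d\}$. For the spaces $\B$
below the graph is closed, and minimizers exist by lemma \ref{lem:exist}.

\medskip\noindent
{\bf \#1. Solutions in $\B=L^\infty(\TT^d,\RR^d)$.}
Since $D$ contains the smooth fields, $\Dn{\cL^*g}$ is at least the total variation
$|g|_{BV}$. Thus \eqref{eq:H} follows from the Sobolev--Poincar\'e inequality
$\|g-\overline g\|_{L^{d'}}\le\beta_d|g|_{BV}$, with the same constant.

\begin{cor}
For any scales $\lambda_j\to\infty$, the hierarchical series solves \eqref{eq:div}
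with $\|U\|_{L^\infty}\le\beta_d\|f\|_{L^d}$.
\end{cor}

\noindent
{\bf \#2. Solutions in $\B=L^\infty\cap\dot W^{1,d}$.}
Here $\Bn\bv=\|\bv\|_{L^\infty}+\|\nabla\bv\|_{L^d}$, and we work either on $\TT^d$,
or on a bounded Lipschitz domain with zero boundary values. As in \cite{Tad16}, the
hypothesis \eqref{eq:H} is supplied by the deep theorem of Bourgain and Brezis
\cite{BB03}: every $h\in L^d_\#$ equals $\cL V$ for some $V$ with
$\Bn V\le C\|h\|_{L^d}$. Indeed, taking $h=w-\cP w$ with $w\in L^p$ gives
\begin{equation}\label{eq:converse}
(g-\cP^*g,w)=(g,\cL V)\le C\,\|I-\cP\|\,\pn w\,\Dn{\cL^*g},
\end{equation}
which is \eqref{eq:H} with $\beta=C\|I-\cP\|$.

\begin{cor}
For $f\in L^d_\#$ and any scales $\lambda_j\to\infty$, the hierarchical series in
this space $\B$ solves $\dv U=f$ with
$\|U\|_{L^\infty}+\|\nabla U\|_{L^d}\le\beta\|f\|_{L^d}$.
\end{cor}

\section{Bounded solutions of $\curl U=f\in L^3_\#$}\label{sec:curl}

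On $L^3(\TT^3,\RR^3)$ take the bounded projection
$\cP g=\overline g+\nabla\Delta^{-1}\dv g$, whose kernel consists of the
divergence-free fields with zero mean. Let $\cL=\curl$ on
$\B=L^\infty\cap\dot W^{1,3}$. By \cite[Corollary 8$'$]{BB07}, every $h\in L^3_\#$
equals $\curl V$ for some $V$ with $\Bn V\le C\|h\|_{L^3}$. So \eqref{eq:converse}
again yields \eqref{eq:H}, and lemma \ref{lem:exist} provides the minimizers.

\begin{cor}
For $f\in L^3_\#$ and any scales $\lambda_j\to\infty$, the hierarchical series
solves $\curl U=f$ with $\|U\|_{L^\infty}+\|\nabla U\|_{L^3}\le\beta\|f\|_{L^3}$.
\end{cor}

\section{Convergence of hierarchical solutions for $\cL U=f\in L^p_\#$}
\label{sec:proof}

\subsection{Approximate solutions as competitors}

\begin{lem}\label{lem:comp}
Assume \eqref{eq:H}. For every $h\in L^p_\#$ there are $\bv_n\in D$ with
$\Bn{\bv_n}\le\beta\pn h$ and $\cL\bv_n\to h$ in $L^p$.
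\end{lem}

\begin{proof}
If not, then $h\neq0$ lies outside the closure of the convex set
$K=\{\cL\bv:\bv\in D,\ \Bn\bv\le\beta\pn h\}$, so some $g\in L^{p'}$ strictly
separates it from $K$. By \eqref{eq:H} and H\"older's inequality,
\[
(g,h)>\sup_{k\in K}(g,k)=\beta\pn h\Dn{\cL^*g}\ge(g-\cP^*g,h).
\]
This is impossible, because $(\cP^*g,h)=(g,\cP h)=0$.
\end{proof}

\subsection{From one comparison to the exact solution}

\begin{proof}[{\bf Proof of theorem \ref{thm:main}}]
All residuals lie in $L^p_\#$. Write $\rho_j:=\pn{r_j}$. For $0\le\theta\le1$, apply
lemma \ref{lem:comp} to $h=(1-\theta)r_{j-1}$. The resulting $\bv_n$ satisfy
$\Bn{\bv_n}\le\beta(1-\theta)\rho_{j-1}$ and
$r_{j-1}-\cL\bv_n\to\theta r_{j-1}$. Compare the minimizer $\bu_j$ with $\bv_n$, let
$n\to\infty$, and put $s=\theta\rho_{j-1}$:
\begin{equation}\label{eq:key}
\Bn{\bu_j}+\lambda_j\rho_j^p\ \le\ \beta(\rho_{j-1}-s)+\lambda_js^p
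\qquad\text{for all }0\le s\le\rho_{j-1}.
\end{equation}
The value $s=\rho_{j-1}$ shows that $\rho_j\le\rho_{j-1}$. We may therefore take
$s=\rho_j$, and the penalty terms cancel:
\begin{equation}\label{eq:tele}
\Bn{\bu_j}\le\beta(\rho_{j-1}-\rho_j).
\end{equation}
Summing over $j$ gives $\sum_j\Bn{\bu_j}\le\beta\rho_0=\beta\pn f$. Hence the partial
sums $U_k$ converge in $\B$ to a limit $U$ satisfying \eqref{eq:bound}. Lastly, the
value $s=0$ gives $\rho_j^p\le\beta\rho_0/\lambda_j\to0$. Thus $\cL U_k=f-r_k\to f$,
and since the graph is closed, $U\in D$ and $\cL U=f$.
\end{proof}

The following remarks are not needed for the theorem.

\begin{rem}[Proof of the rate]
The first inequality in \eqref{eq:rate} is the sum of \eqref{eq:tele} over $j>k$.
For the second, suppose $\rho_k>0$. Apply lemma \ref{lem:comp} to $h=(1-\theta)r_k$
and compare $\bu_k$ with $\bu_k+\bv_n$. The triangle inequality gives
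$\lambda_k(\rho_k^p-s^p)\le\beta(\rho_k-s)$ for $0\le s<\rho_k$. Dividing by
$\rho_k-s$ and letting $s\uparrow\rho_k$, we find $p\lambda_k\rho_k^{p-1}\le\beta$,
as claimed. In particular, the condition $\lambda_1>\frac\beta p\pn f^{1-p}$ forces
$\rho_1<\rho_0$, so that $\bu_1\ne0$.
\end{rem}

\begin{rem}[On the use of separation]
The $\bv_n$ occur only in the estimates and are never computed, so the algorithm is
exactly that of \cite{Tad16}. Neither the closed range theorem nor the open mapping
theorem is used, and no exact solution is assumed in advance. In $L^p$ the
separating function is itself explicit: if $k$ is the point of $\overline K$
nearest to $h$, one may take $g=|h-k|^{p-2}(h-k)$.
\end{rem}

\begin{rem}[Other norms and penalties]
The proof of theorem \ref{thm:main} is unchanged if $L^p$ and $L^{p'}$ are replaced
by any normed space $Y$ and its dual, and the penalty $\pn r^p$ by $\Phi(\|r\|_Y)$,
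where $\Phi$ is continuous and strictly increasing with $\Phi(0)=0$.
\end{rem}

\section{An appendix on the existence of minimizers}\label{sec:app}

For $r\in L^p_\#$ and $\lambda>0$, put
$J_{r,\lambda}(\bv):=\Bn\bv+\lambda\pn{r-\cL\bv}^p$ on $D$.

\begin{lem}\label{lem:exist}
The functional $J_{r,\lambda}$ has a minimizer if $\B$ is reflexive, and also in
each of the settings of sections \ref{sec:div} and \ref{sec:curl}.
\end{lem}

\begin{proof}
Along a minimizing sequence, $\bv_n$ is bounded in $\B$ and $\cL\bv_n$ is bounded in
$L^p$. Pass to a subsequence with $\cL\bv_n\rightharpoonup h$ in $L^p$.

If $\B$ is reflexive, we may assume $\bv_n\rightharpoonup\bu$ in $\B$. A closed
linear graph is weakly closed, so $\bu\in D$ and $\cL\bu=h$.

In sections \ref{sec:div} and \ref{sec:curl}, we may assume $\bv_n\to\bu$ weak-$*$
in $L^\infty$. If the norm of $\B$ includes the gradient, we may also assume weak
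convergence in $W^{1,d}$, which preserves zero boundary values. Passing to the limit
in the sense of distributions gives $\cL\bu=h$, so $\bu\in D$.

In all cases the norms are lower semicontinuous for these convergences, and
therefore $J_{r,\lambda}(\bu)\le\inf J_{r,\lambda}$.
\end{proof}

\begin{rem}[Minimizers need not exist]
Let $\Omega=(0,1)$ and $\cP w=w-\overline w$, so that $L^p_\#$ consists of the
constants. Let $\B=c_0$ and $\cL\bv=\sum_{n\ge1}2^{-n}v_n$. This functional has norm
one, so \eqref{eq:H} holds with $\beta=1$, both sides being $|\overline g|$. For the
same reason,
\[
\inf J_{1,\lambda}=\min_{t\in\RR}\big\{|t|+\lambda|1-t|^p\big\}.
\]
No $\bv\neq0$ attains this value, since $|\cL\bv|<\Bn\bv$ for such $\bv$. If
$\lambda>1/p$, the minimum on the right is not attained at $t=0$, so $\bv=0$ is not
a minimizer either. Thus, in a general Banach space, \cite[Theorem 1.1]{Tad16} has
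to be read as theorem \ref{thm:main} is stated, namely as an assertion about the
minimizers whenever they exist.
\end{rem}

\begin{rem}[Almost-minimizers suffice]
Let $\B$ be arbitrary, let $f\ne0$ and $\epsilon>0$, and fix $\epsilon_j>0$ with
$\sum\epsilon_j\le\epsilon\pn f$. At step $j$, write $J=J_{r_{j-1},\lambda_j}$ and
choose $\bu_j\in D$ with
\[
J(\bu_j)\le\inf J+\epsilon_j\qquad\text{and}\qquad J(\bu_j)\le J(0).
\]
This is always possible: take any element satisfying the first condition, and replace
it by $0$ if it violates the second. The second condition gives
$\rho_j\le\rho_{j-1}$, and the first gives \eqref{eq:key} with $\epsilon_j$ added on
the right. The values $s=\rho_j$ and $s=0$ now yield
\[
\Bn{\bu_j}\le\beta(\rho_{j-1}-\rho_j)+\epsilon_j,\qquad
\rho_j^p\le\frac{\beta\rho_0+\epsilon_j}{\lambda_j}\to0 .
\]
As before, $U=\sum\bu_j$ solves $\cL U=f$, and $\Bn U\le(\beta+\epsilon)\pn f$.
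\end{rem}

\end{document}
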